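\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\numberwithin{equation}{section}
\biboptions{numbers,sort&compress}
\newcommand{\ii}{{\rm i}}
\newcommand{\wK}{\widetilde K}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Nonlinear reductions of an integrable discrete generalized nonlinear Schr\"odinger equation and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reductions of the discrete generalized nonlinear Schr\"odinger (GNLS) equation of Li, Li and Chen are classified without assuming that they are linear. On the infinite lattice, the reductions given by power series are in one-to-one correspondence with the real Laurent polynomials. The known reductions correspond to the monomials, and all the others are nonlinear. A reduction couples finitely many sites exactly when the extreme exponents of its polynomial differ by at most two. This yields an explicit three-parameter family of integrable discrete nonlocal NLS equations. None of the reductions gives a local discrete NLS equation. On a lattice of any period $N\ge2$, the nondegenerate analytic reductions are parametrized by $N$ real functions of $N$ conserved quantities, and every reduced equation is Liouville integrable near zero. The classification of linear reductions, previously verified for $3\le N\le 8$, is proved for all $N$.
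\end{abstract}

\end{frontmatter}

\section{Introduction}

Lattice versions of the nonlinear Schr\"odinger (NLS) equation describe light in waveguide arrays and condensates in optical lattices \cite{APT}. An integrable lattice of this kind is usually found in two steps. One first discretizes the generalized NLS (GNLS) system
\begin{equation}\label{gnls}
\ii u_t=u_{xx}+2u^2w,\qquad \ii w_t=-w_{xx}-2uw^2 .
\end{equation}
One then looks for a reduction, that is, an expression for $w$ in terms of $u$ and its complex conjugate $u^*$ which is preserved by the flow.

The discretization of Ablowitz and Ladik \cite{AL} has the local reduction $w_n=\pm u_n^*$. Ablowitz and Musslimani \cite{AM} found the nonlocal reduction $w(x)=\pm u^*(-x)$ of (\ref{gnls}), and later its discrete and shifted forms. G\"urses, Pekcan and Zheltukhin \cite{GPZ} explained such reductions by discrete symmetries, and further lists of them continue to appear \cite{GP}. The constraints in these works are linear in the fields.

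From a Lax pair written in terms of the difference operator, Li, Li and Chen \cite{LLC} obtained the discrete GNLS equation
\begin{equation}\label{dgnls}
\begin{aligned}
\ii u_{n,t}&=h^{-2}(u_{n+2}-2u_{n+1}+u_n)+u_{n+1}^2w_{n+1}+2u_nu_{n+1}w_n+u_n^2w_{n-1}-2u_n^2w_n+h^2u_n^3w_n^2,\\
-\ii w_{n,t}&=h^{-2}(w_{n-2}-2w_{n-1}+w_n)+u_{n-1}w_{n-1}^2+2u_nw_nw_{n-1}+u_{n+1}w_n^2-2u_nw_n^2+h^2u_n^2w_n^3 .
\end{aligned}
\end{equation}
Up to normalization it belongs to the hierarchy of Merola, Ragnisco and Tu \cite{MRT}, which is also that of the integrable discrete self-trapping chain \cite{CJK,KSS}. Chen, Deng and Zhang \cite{CDZ} derived this hierarchy from the differential-difference KP hierarchy, and they record that no one-field reduction was available in \cite{MRT}. Theorem 2 of \cite{LLC} supplies the reductions
\begin{equation}\label{lin}
w_n=c\,u^*_{k-n}
\end{equation}
on the lattice of period $N$ and asserts that there are no other linear ones. That assertion is verified there for $3\le N\le8$. We know of no proof for general $N$, and of no study of nonlinear reductions of (\ref{dgnls}).

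In this paper we remove the linearity assumption. Firstly, we prove the linear classification for every $N$, allowing singular matrices and a dependence on both $u$ and $u^*$ (Theorem 1). Secondly, we show that the reductions (\ref{lin}) are the simplest members of a family indexed by all real Laurent polynomials, and that this family exhausts the power series reductions on the infinite lattice (Theorem 2). The simplest new members are
\begin{equation}\label{first}
w_n=c\,u^*_{k-n}+\frac{a\,c\,u^*_{k-n-1}}{1-c\,h^2u_nu^*_{k-n-1}},\qquad a,c\in\mathbb R,\quad k\in\mathbb Z .
\end{equation}
Thirdly, we find in closed form all members that couple finitely many sites (Theorem 3). Finally, we classify the nondegenerate analytic reductions on every periodic lattice with $N\ge2$, and prove that the reduced equations are Liouville integrable near zero (Theorem 4).

Several of the tools are known. The B\"acklund transformation used below is the lattice equation of Adler and Yamilov \cite{AY}, in the form of \cite[Eq.~(23)]{KMX}; see \cite{KSS} for B\"acklund transformations of the periodic chain. Tsuchida \cite{Ts} used Miura maps of a similar kind to obtain lattices of Gerdjikov--Ivanov type. A reflection was combined with a B\"acklund transformation in the theory of integrable boundary conditions \cite{BT}. We also use the symbolic method \cite{GD,MNW} and Vey's normal form \cite{Vey}. Our contribution is the nonlinear reductions of (\ref{dgnls}) and the proofs that the lists are complete.

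Section 2 defines reductions and shows that on the infinite lattice they are determined by their linear parts. Section 3 treats the conservation laws, B\"acklund transformations and symmetries that we need. Section 4 contains the four theorems, and Section 5 gives conclusions and open problems.

Throughout, subscripts $n$ are absolute site indices and $E$ is the shift, $(Ef)_n=f_{n+1}$. For a Laurent polynomial $g=\sum g_j\lambda^j$ we put $\bar g=\sum g_j^*\lambda^j$. The \emph{width} of $g$ is the difference between its largest and smallest exponents, and is $0$ for $g=0$.

\section{Basic definitions and propositions of reductions}

Put $q_n=hu_n$, $r_n=hw_n$, and let a dot denote the derivative with respect to $t/h^2$. Then (\ref{dgnls}) becomes
\begin{equation}\label{sys}
\ii\dot q_n=K_n(q,r),\qquad \ii\dot r_n=-\wK_n(q,r),
\end{equation}
where
\begin{align*}
K_n&=q_{n+2}-2q_{n+1}+q_n+q_{n+1}^2r_{n+1}+2q_nq_{n+1}r_n+q_n^2r_{n-1}-2q_n^2r_n+q_n^3r_n^2,\\
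\wK_n&=r_{n-2}-2r_{n-1}+r_n+q_{n-1}r_{n-1}^2+2q_nr_nr_{n-1}+q_{n+1}r_n^2-2q_nr_n^2+q_n^2r_n^3 .
\end{align*}
This system is invariant under the shift, the scaling $(q,r)\mapsto(sq,r/s)$, and the involution
\[
\iota:(q_n,r_n)\mapsto(r^*_{-n},q^*_{-n}).
\]
We write $p_n$ for $q^*_{-n}$ and treat $q$ and $p$ as independent variables.

\medskip\noindent\textbf{Definition 1.} \emph{Let $\mathcal R$ be the ring of formal sums $f=\sum_{d\ge0}f^{(d)}$, where $f^{(d)}$ is a homogeneous polynomial of degree $d$ in finitely many of the $q_n,p_n$ $(n\in\mathbb Z)$. We say that $f$ has finite range if the whole sum involves only finitely many variables. On the lattice of period $N$, indices are taken modulo $N$ and $\mathcal R$ is the ring of convergent power series. In both cases $f\mapsto f^*$ is the antilinear ring involution with $q_n^*=p_{-n}$.}

\medskip\noindent\textbf{Definition 2.} \emph{For sequences $F=(F_n)$ and $G=(G_n)$ in $\mathcal R$, put
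\[
D=\sum_n\Big(K_n(q,F)\frac{\partial}{\partial q_n}-\wK_n(G,p)\frac{\partial}{\partial p_n}\Big).
\]
The pair $(F,G)$ is admissible if
\begin{equation}\label{adm}
DF_n=-\wK_n(q,F),\qquad DG_n=K_n(G,p)\qquad\text{for all }n .
\end{equation}
The constraint $r=F$ is a reduction if the pair with $G_n=F_{-n}^*$ is admissible.}

\medskip
The coefficients of $D$ have no constant terms, so $D$ acts on $\mathcal R$. Admissibility says that both $(q,F)$ and $(G,p)$ solve (\ref{sys}) when $\ii\,d/dt=D$. If $G_n=F_{-n}^*$, then $(G,p)=\iota(q,F)$ and $D$ is $\ii\,d/dt$ along the reduced equation $\ii\dot q=K(q,F)$. Thus Definition 2 is the usual requirement that the second equation of (\ref{sys}) follow from the first. No translation invariance is assumed, and no bound on the number of sites that is uniform in $n$ or $d$.

Because $\iota$ is a symmetry, the operation
\[
(F,G)^\dagger=\big((G^*_{-n}),(F^*_{-n})\big)
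\]
preserves admissibility. The reductions are the admissible pairs fixed by $\dagger$. The nonlinear terms of $K_n$ are at least quadratic in $q$, and those of $\wK_n$ are at least quadratic in $r$. Hence the degree-preserving part of $D$ is always
\[
D_0=\sum_n\Big(\big((E-1)^2q\big)_n\frac{\partial}{\partial q_n}-\big((E^{-1}-1)^2p\big)_n\frac{\partial}{\partial p_n}\Big).
\]

\noindent\textbf{Proposition 1.} \emph{On the infinite lattice, let $f_n$ $(n\in\mathbb Z)$ be homogeneous polynomials of degree $d\ge1$ with
\begin{equation}\label{hom}
D_0f_n+f_{n-2}-2f_{n-1}+f_n=0 .
\end{equation}
If $d\ge2$, then $f=0$. If $d=1$, then $f=g(E^{-1})p$ for a Laurent polynomial $g$.}

\medskip\noindent\textbf{Proof.} Since $D_0$ preserves the degrees $d_1$ in $q$ and $d_2$ in $p$, we may fix both. The symbol of $q_{n_1}\cdots q_{n_{d_1}}p_{m_1}\cdots p_{m_{d_2}}$ is the average of $\prod\xi_i^{n_i}\prod\eta_j^{-m_j}$ over permutations of the $\xi_i$ and of the $\eta_j$. This defines an injective linear map into the Laurent polynomials, under which $D_0$ becomes multiplication by
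\[
\Theta=\sum_i(\xi_i-1)^2-\sum_j(\eta_j-1)^2 .
\]
Let $\phi_n$ be the symbol of $f_n$ and put $\psi_n=\phi_{n-1}-\phi_n$. Equation (\ref{hom}) reads
\[
\phi_{n-1}=\phi_n+\psi_n,\qquad \psi_{n-1}=\psi_n-\Theta\phi_n .
\]
The Laurent polynomials form a unique factorization domain whose units are the monomials. So if $C_{n-1}=\chi C_n$ for all $n\in\mathbb Z$ and $\chi$ is not a monomial, then $C_n=0$, since $C_n$ is divisible by every power of $\chi$.

Let $d\ge2$. The sequence $C_n=\psi_n^2+\Theta\phi_n^2$ satisfies $C_{n-1}=(1+\Theta)C_n$, so it vanishes. But $-\Theta$ is a quadratic form of rank $d$ in the $\xi_i-1$ and $\eta_j-1$, and hence is not the square of a rational function. Therefore $\phi_n=0$.

Let $d=1$. Then $\Theta=-s^2$, with $s=\ii(\xi-1)$ or $s=\eta-1$. The sequences $C_n^\pm=\psi_n\pm s\phi_n$ satisfy $C^\pm_{n-1}=(1\pm s)C_n^\pm$. In the first case neither multiplier is a monomial, so $\phi_n=0$. In the second case $1-s=2-\eta$ is not a monomial, so $\psi_n=s\phi_n$, that is, $\phi_{n-1}=\eta\phi_n$. Thus $\phi_n=\eta^{-n}g(\eta)$, which is the symbol of $\sum_jg_jp_{n-j}$. \hfill$\square$

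\medskip\noindent\textbf{Proposition 2.} \emph{On the infinite lattice, every admissible pair has zero constant terms and has linear terms
\begin{equation}\label{linpart}
F^{(1)}=g(E^{-1})p,\qquad G^{(1)}=g(E)q
\end{equation}
with one and the same Laurent polynomial $g$. The pair is determined by $g$.}

\medskip\noindent\textbf{Proof.} \emph{Step 1: constant terms.} Put $b_n=F_n^{(0)}$. By (\ref{adm}) the second differences of $b$ vanish. Suppose that $b\ne0$. Then $b_n$ is a polynomial in $n$ of degree $0$ or $1$, with leading coefficient $\ell\ne0$. Let $\phi_n$ be the symbol of the part of $F_n^{(1)}$ that is linear in $q$. The terms of degree one in (\ref{adm}) give
\begin{equation}\label{inh}
\phi_{n-2}-2\phi_{n-1}+\big(1+(\xi-1)^2\big)\phi_n=-\xi^n\big[\xi^{-1}b_{n-1}^2+2b_n(b_{n-1}-b_n)+\xi b_n^2\big].
\end{equation}
The bracket is a polynomial in $n$ of degree at most two, with leading coefficient $\ell^2(\xi+\xi^{-1})$. The operator $(E-\xi)^3$, with $E$ acting on $n$, annihilates the right side. The proof of Proposition 1 then gives $(E-\xi)^3\phi=0$. So $\xi^{-n}\phi_n$ is a polynomial in $n$ whose coefficients are Laurent polynomials. If $\phi_{\rm top}$ is its leading coefficient, then (\ref{inh}) gives
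\[
\big[(\xi^{-1}-1)^2+(\xi-1)^2\big]\phi_{\rm top}=-\ell^2(\xi+\xi^{-1}).
\]
This is impossible at $\xi=1$. Hence $F^{(0)}=0$, and $G^{(0)}=0$ by $\dagger$.

\emph{Step 2: uniqueness.} Now $F^{(1)}$ satisfies (\ref{hom}). By Proposition 1 and $\dagger$, we have $F^{(1)}=g(E^{-1})p$ and $G^{(1)}=\tilde g(E)q$ for Laurent polynomials $g,\tilde g$. For $d\ge2$, the degree $d$ part of the first equation in (\ref{adm}) is equation (\ref{hom}) for $F^{(d)}$, with a right side that involves only components of lower degree. By Proposition 1, $\dagger$ and induction, $(g,\tilde g)$ determines the pair.

\emph{Step 3: $g=\tilde g$.} Conjugating the pair by the shift or by a scaling gives an admissible pair with the same linear terms, and hence the same pair. So $F_{n+1}$ is obtained from $F_n$ by raising all indices by one, and every monomial of $F_n$ has $d_2=d_1+1$. With $\wK^{(3)}$ the cubic part of $\wK$, the terms of degree three in (\ref{adm}) are
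\[
D_0F^{(3)}+(E^{-1}-1)^2F^{(3)}=g(E^{-1})\wK^{(3)}(G^{(1)},p)-\wK^{(3)}(q,F^{(1)}).
\]
Evaluate this at $q_n=z^n$, $p_n=z^{-n}$. The two terms on the left are $-(z-1)^2F^{(3)}$ and $(z-1)^2F^{(3)}$, so they cancel. The right side is $z^{-n}(4z-2)\,g(z)\big(\tilde g(z)-g(z)\big)$. Hence $g(\tilde g-g)=0$. Applying $\dagger$ and conjugating gives $\tilde g(g-\tilde g)=0$. Adding these, we obtain $g=\tilde g$. \hfill$\square$

\section{Integrability of the discrete GNLS equation}

In this section we construct an admissible pair for every $g$, and determine the symmetries of the periodic equation near zero.

\subsection{Conservation laws and B\"acklund transformations}

On the lattice of period $N$, let $\varpi=\sum dq_n\wedge dr_n$ and
\[
L(\lambda;q,r)=\begin{pmatrix}\lambda-qr&q\\-r&1\end{pmatrix},\qquad
T(\lambda)={\rm tr}\,\big[L(\lambda;q_{N-1},r_{N-1})\cdots L(\lambda;q_0,r_0)\big].
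\]
It is known that $\{T(\lambda),T(\lambda')\}=0$ for the Poisson bracket of $\varpi$ (\cite{CJK}; see \cite[Section 2]{KSS} with $b=1$, $c_i=0$).

Let $\gamma_n=-r_{n-1}\lambda^{-1}+\cdots$ be the series in $\lambda^{-1}$ that solves $\gamma_{n+1}(\lambda-q_nr_n+q_n\gamma_n)=\gamma_n-r_n$. Then $(1,\gamma_0)^T$ is an eigenvector of the matrix product above, with eigenvalue
\[
\mu=\prod_n(\lambda-q_nr_n+q_n\gamma_n)=:\lambda^N\exp\Big(-\sum_{j\ge0}H_j\lambda^{-j-1}\Big).
\]
Since $\det L=\lambda$, we have $T=\mu+\lambda^N/\mu$. So the $H_j$ are polynomials in the coefficients of $T$, and these coefficients are polynomials in ${\bf H}=(H_0,\dots,H_{N-1})$. In particular the $H_j$ Poisson commute. They contain only terms of even degree, and the quadratic part of $H_j$ is $\sum q_{n+j}r_n$. The first three are
\begin{align*}
&H_0=\sum q_nr_n,\qquad H_1=\sum\big(q_{n+1}r_n+\tfrac12q_n^2r_n^2\big),\\
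&H_2=\sum\big(q_{n+2}r_n+q_{n+1}r_n(q_nr_n+q_{n+1}r_{n+1})+\tfrac13q_n^3r_n^3\big).
\end{align*}
The $j$th flow of the hierarchy is $\ii\dot q_n=\partial H_j/\partial r_n$, $\ii\dot r_n=-\partial H_j/\partial q_n$. Equation (\ref{sys}) is the flow of $H=H_2-2H_1+H_0$. The matrix $L(\lambda;r,q)$ is conjugate to $L(\lambda;q,r)^T$ by ${\rm diag}(1,-1)$, so $H_j\circ\iota=H_j^*$ and $\iota$ commutes with all the flows.

The B\"acklund transformation $B_\alpha$ is the relation between $(q,r)$ and $(q',r')$ given by
\begin{equation}\label{bt}
q_n'=q_{n+1}-\frac{\alpha q_n}{1-q_nr_n'},\qquad r_n=r'_{n-1}-\frac{\alpha r_n'}{1-q_nr_n'} .
\end{equation}
It implies
\[
L(\lambda-\alpha;q_{n+1},r_n')\,L(\lambda;q_n,r_n)=L(\lambda;q_n',r_n')\,L(\lambda-\alpha;q_n,r'_{n-1}).
\]
Indeed, both $(2,2)$ entries equal $1-q_nr_n'$, the off-diagonal entries agree by (\ref{bt}), and the determinants agree. Hence $B_\alpha$ preserves $T$. It also preserves $\varpi$, because
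\[
\sum(r_n\,dq_n+q_n'\,dr_n')=d\sum\big(q_{n+1}r_n'+\alpha\log(1-q_nr_n')\big).
\]

\noindent\textbf{Proposition 3.} \emph{For every complex Laurent polynomial $g$ there is an admissible pair $(F^g,G^g)$ on the infinite lattice with linear terms (\ref{linpart}). It converges for $q,p$ in a ball of $\ell^\infty(\mathbb Z)$ and commutes with $E$. It is admissible for every flow of the hierarchy, on the infinite lattice and on every periodic lattice, where also $H_j(q,F^g)=H_j(G^g,p)$. Moreover $(F^g,G^g)^\dagger=(F^{\bar g},G^{\bar g})$.}

\medskip\noindent\textbf{Proof.} For $g=0$ take $F=G=0$. Otherwise write $g=c\lambda^k\prod_{j=1}^m(\lambda-\alpha_j)$ with $c\ne0$; zero roots are allowed. Consider a chain of $m$ transformations
\begin{equation}\label{chain}
(q^{[j-1]},r^{[j-1]})\xrightarrow{\;B_{\alpha_j}\;}(q^{[j]},r^{[j]}),\qquad q^{[0]}=q,\qquad r^{[m]}=cE^{-k}p .
\end{equation}
The linearization of these equations at zero is
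\[
q^{[j]}=(E-\alpha_j)q^{[j-1]},\qquad r^{[j-1]}=(E^{-1}-\alpha_j)r^{[j]},
\]
which is triangular in the unknowns. By the implicit function theorem in $\ell^\infty$, the chain has a unique small solution, holomorphic in $q$, $p$ and the $\alpha_j$. Each homogeneous component is obtained from the lower ones by finitely many shifts and products, so the solution has entries in $\mathcal R$. By uniqueness it commutes with $E$, and so it is periodic when $q,p$ are. Put
\[
F^g=r^{[0]},\qquad G^g=cE^kq^{[m]} .
\]
These have the linear terms (\ref{linpart}).

Fix a period $N$. The point $(G^g,p)$ is obtained from $(q,F^g)$ by the $B_{\alpha_j}$, a shift and a scaling, all of which preserve $\varpi$ and the $H_j$. Therefore the $2N$-dimensional manifold
\[
\{(q,F^g;G^g,p)\}\subset\mathbb C^{2N}\times\mathbb C^{2N}
\]
is Lagrangian for $\varpi-\varpi'$, and $H_j-H_j'$ vanishes on it. Here primes refer to the second factor. The Hamiltonian vector field of $H_j-H_j'$ is then tangent to this manifold. That field is the $j$th flow acting on both factors, so the pair is admissible for every $H_j$, and hence for $H$.

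On the infinite lattice, each homogeneous component of the admissibility conditions is a polynomial identity in finitely many variables. It holds on all periodic sequences, so it holds identically. Finally, by Proposition 2 the pair does not depend on how $g$ is factorized or on the order of the roots, and $\dagger$ replaces $g$ by $\bar g$. \hfill$\square$

\subsection{Normal form and symmetries on the periodic lattice}

Let $N\ge2$ and $z_k=e^{2\pi\ii k/N}$, and write $q_n=\sum_k\hat q_kz_k^n$, $r_n=\sum_k\hat r_kz_k^{-n}$. The quadratic part of $H_j$ is $N\sum_kz_k^j\hat q_k\hat r_k$. We use the following theorem of Vey \cite{Vey}.

\begin{quote}
\emph{Let $N$ holomorphic germs at $0\in\mathbb C^{2N}$ Poisson commute and have no constant or linear terms. Suppose that their quadratic parts span the same space as the products $\hat q_k\hat r_k$. Then there is a holomorphic symplectic change of coordinates $x_k=\hat q_k+\cdots$, $y_k=\hat r_k+\cdots$ after which all the germs are holomorphic functions of $J_k=x_ky_k$.}
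\end{quote}

The theorem applies to ${\bf H}$, and $J\mapsto{\bf H}$ is locally invertible because the matrix $(z_k^j)$ is invertible. Equation (\ref{sys}) becomes
\[
\ii\dot x_k=\omega_k(J)x_k,\qquad \ii\dot y_k=-\omega_k(J)y_k,\qquad \omega_k=N^{-1}\partial H/\partial J_k .
\]

We need $\omega$ to first order. Write the change of coordinates formally as a product of time-one maps of homogeneous Hamiltonians $\chi_3,\chi_4,\dots$. The $H_j$ have no cubic terms in either system of coordinates. So $\chi_3$ commutes with every $J_k$, and it vanishes because its degree is odd. The quartic part of $H$ then changes by the bracket of $H^{(2)}$ with $\chi_4$, which contains no monomial $J_kJ_l$. In the Fourier variables this quartic part is
\[
\sum_n\big(q_{n+1}q_nr_n^2+q_{n+1}^2r_nr_{n+1}-q_n^2r_n^2\big)=N\sum_{z_az_b=z_cz_d}(z_a+z_c-1)\,\hat q_a\hat q_b\hat r_c\hat r_d .
\]
Collecting the terms with $\{a,b\}=\{c,d\}$ and putting $\beta_k=2z_k-1$, we find
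\begin{equation}\label{freq}
\omega_k=(z_k-1)^2+2\sum_l\Omega_{kl}J_l+O(J^2),\qquad \Omega_{kk}=\beta_k,\quad \Omega_{kl}=\beta_k+\beta_l\quad(k\ne l).
\end{equation}

The matrix $\Omega$ is invertible. Indeed, if $\Omega J=0$, then $J_k=S+S'/\beta_k$, where $S=\sum J_l$ and $S'=\sum\beta_lJ_l$. Since $\sum\beta_k=-N$ and $\sum\beta_k^{-1}=N/(2^N-1)$, it follows that
\[
(N-1)S+\frac{N}{2^N-1}S'=0,\qquad -NS+(N-1)S'=0 .
\]
The determinant of this system is positive, so $S=S'=0$ and $J=0$.

\medskip\noindent\textbf{Proposition 4.} \emph{Let $N\ge2$, and let $\Phi$ be a germ of biholomorphism of $(\mathbb C^{2N},0)$ that commutes with the flow (\ref{sys}). Then
\[
x_k\circ\Phi=\kappa_k(J)\,x_k,\qquad y_k\circ\Phi=y_k/\kappa_k(J),
\]
with holomorphic germs $\kappa_k$ such that $\kappa_k(0)\ne0$. In particular $\Phi$ preserves every $H_j$.}

\medskip\noindent\textbf{Proof.} Give the monomial $x^{e}y^{e'}$ the weight $e-e'\in\mathbb Z^N$. The operator $\ii\,d/dt$ multiplies a series of weight $\nu$ by $\nu\cdot\omega(J)$. Since $\Omega$ is invertible, these multipliers are different for different $\nu$. In particular, every first integral is a function of $J$.

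Denote composition with $\Phi$ by a prime. The $J_k'$ are first integrals, and hence functions of $J$. The equations $\ii\dot x_k'=\omega_k(J')x_k'$ and $\ii\dot y_k'=-\omega_k(J')y_k'$ then show that $x_k'$ has a single weight $\nu$, that $y_k'$ has weight $-\nu$, and that $\omega_k(J')=\nu\cdot\omega(J)$. The linear parts of the $x_k',y_k'$ are independent. So $\nu$ is a sign $s_k$ times the $l(k)$th unit vector, where $l$ is a permutation. Therefore
\[
\omega_k(J')=s_k\omega_{l(k)}(J),\qquad J_k'=c_kJ_{l(k)}+O(J^2),\qquad c_k\ne0 .
\]
By (\ref{freq}),
\[
(z_k-1)^2=s_k(z_{l(k)}-1)^2,\qquad c_j\Omega_{kj}=s_k\Omega_{l(k)l(j)} .
\]
The first relation gives $l(0)=0$, and the $(0,0)$ entry of the second gives $c_0=s_0$. For $j\ne0$ we have $\Omega_{0j}=\Omega_{j0}=2z_j$, so the entries $(0,j)$ and $(j,0)$ give
\[
z_{l(j)}/z_j=s_0c_j=s_0s_j .
\]
Thus $c_j=s_j$, and the entry $(j,j)$ gives $\beta_j=\beta_{l(j)}$, that is, $l(j)=j$. The first relation now gives $s_j=1$ for $j\ne0$, and then $s_0=1$.

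Hence $\omega(J')=\omega(J)$, so that $J'=J$. Since $x_k'$ and $y_k'$ have the same weights as $x_k$ and $y_k$, they have the stated form. \hfill$\square$

\section{Reductions of the discrete GNLS equation}

We treat in turn linear reductions, arbitrary reductions on the infinite lattice, and analytic reductions on periodic lattices.

\medskip\noindent\textbf{Case 1. Linear reductions.}

\medskip\noindent\textbf{Theorem 1.} \emph{For every period $N\ge1$, the reductions of (\ref{dgnls}) of the form $w=Mu+M'u^*$, with arbitrary complex matrices $M,M'$, are exactly $w_n=c\,u^*_{k-n}$ with $c\in\mathbb R$ and $0\le k\le N-1$.}

\medskip\noindent\textbf{Proof.} These constraints are reductions by Proposition 3 with $g=c\lambda^k$. Conversely, let $F=Aq+Bp$ be a reduction. The terms of degree one in (\ref{adm}) give
\[
A(E-1)^2=-(E^{-1}-1)^2A,\qquad B(E^{-1}-1)^2=(E^{-1}-1)^2B .
\]
As in \cite{LLC}, we pass to the basis of sequences $(z^n)$ with $z^N=1$. The numbers $(z-1)^2$ are distinct, so $B$ is diagonal in this basis.

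If $A$ connects the mode $z$ to the mode $z'$, then $(z-1)^2=-(z'^{-1}-1)^2$. Taking absolute values gives $z'=z$ or $z'=z^{-1}$, and the second possibility forces $z=z'=1$. So $A$ is diagonal too, and $F_n=\sum_j(a_jq_{n+j}+b_jp_{n+j})$.

The terms of degree five in (\ref{adm}) give
\begin{equation}\label{five}
\sum_ja_jq_j^3F_j^2-\sum_jb_jp_j^3G_j^2=-q_0^2F_0^3 .
\end{equation}
The coefficient of $q_0^5$ gives $a_0^3=-a_0^3$, so $a_0=0$. Every monomial on the left is divisible by the cube of a variable. If $F_0$ contained two different variables $s$ and $s'$, the right side would contain $q_0^2s^2s'$, which is not divisible by a cube. So $F_0$ is a multiple of a single variable.

If $F_n=a_jq_{n+j}$ with $a_j\ne0$, then (\ref{five}) gives $q_{2j}^2=-q_0^2$, which is false. Hence $F_n=cp_{n-k}$ and $G_n=c^*q_{n+k}$. The terms of degree three in (\ref{adm}), evaluated at $q_n=p_n=1$, give $cc^*=c^2$. So $c$ is real. \hfill$\square$

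\medskip\noindent\textbf{Case 2. The infinite lattice.}

\medskip\noindent\textbf{Theorem 2.} \emph{The map $g\mapsto F^g$ is a bijection from the real Laurent polynomials onto the reductions of (\ref{sys}) on the infinite lattice. Every reduction converges near zero in $\ell^\infty$, reduces the whole hierarchy, and restricts to a reduction on each periodic lattice. The reduction $F^g$ is linear exactly when $g=c\lambda^k$. The only reduction that commutes with translations of $u$ is $w=0$.}

\medskip\noindent\textbf{Proof.} By Propositions 2 and 3, the admissible pairs are exactly the $(F^g,G^g)$. Such a pair is fixed by $\dagger$ exactly when $g=\bar g$. This proves the first two assertions.

If $F^g$ is linear, then Theorem 1, applied with $N$ larger than the width of $g$, shows that $g=c\lambda^k$. The converse is the case $m=0$ of (\ref{chain}).

Finally, the linear part of $F_n^g$ is $\sum_jg_{j+n}q_j^*$. It commutes with translations of $q$ only if $g_{j+2}=g_j$ for all $j$, that is, only if $g=0$. \hfill$\square$

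\medskip
In particular, no constraint $w_n=f(u_{n-m},u_{n-m}^*,\dots,u_{n+m},u^*_{n+m})$ with $f\ne0$ analytic at zero is a reduction. So (\ref{dgnls}) cannot be reduced in this way to a local discrete NLS equation. We next determine when the reduced equation contains only finitely many sites.

\medskip\noindent\textbf{Theorem 3.} \emph{The reduction $F^g$ has finite range if and only if $g$ has width at most two. Consequently the reductions of finite range are exactly
\begin{equation}\label{fam}
r_n=P_{n-2}+\frac{P_{n-1}}{V_n}\Big[a+b\,(\rho_{n-1}Z_{n-1}+\rho_nZ_n)\Big]+b\,P_nZ_n ,
\end{equation}
where $a,b,c\in\mathbb R$, $k\in\mathbb Z$, and
\begin{align*}
&P_n=c\,q^*_{k-n},\qquad V_n=1-q_nP_{n-1},\qquad \rho_n=q_nP_n,\\
&Z_n=\frac{2}{S_n+\sqrt{S_n^2-4b\rho_n^2}},\qquad S_n=V_nV_{n+1}-a\rho_n .
\end{align*}
The square root equals $1$ at $q=0$, and the corresponding polynomial is $g=c\lambda^k(\lambda^2+a\lambda+b)$.}

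\medskip\noindent\textbf{Proof.} By (\ref{chain}), the factor $c\lambda^k$ only replaces $p$ by $P=cE^{-k}p$. So we may take $c=1$ and $k=0$.

\emph{Width at most two.} Write $\lambda^2+a\lambda+b=(\lambda-\alpha_1)(\lambda-\alpha_2)$ and put
\[
X_n=(1-q_nr_n^{[1]})^{-1},\qquad Y_n=(1-q_n^{[1]}p_n)^{-1},\qquad Z_n=X_nY_n .
\]
The chain gives $q_n^{[1]}=q_{n+1}-\alpha_1q_nX_n$ and $r_n^{[1]}=p_{n-1}-\alpha_2p_nY_n$. Substituting these into the definitions of $X_n$ and $Y_n$, we get
\begin{equation}\label{XY}
V_nX_n=1-\alpha_2\rho_nZ_n,\qquad V_{n+1}Y_n=1-\alpha_1\rho_nZ_n .
\end{equation}
The product of these equations is $b\rho_n^2Z_n^2-S_nZ_n+1=0$, which gives the stated $Z_n$. Also
\[
r_n=r^{[1]}_{n-1}-\alpha_1r_n^{[1]}X_n=p_{n-2}-p_{n-1}(\alpha_2Y_{n-1}+\alpha_1X_n)+b\,p_nZ_n .
\]
By (\ref{XY}) this is (\ref{fam}), which has finite range.

\emph{Width $m\ge3$.} Now $g=\prod_{j=1}^m(\lambda-\alpha_j)$ with all $\alpha_j\ne0$. We linearize the chain at $q_n=p_n=\varepsilon$, for small $\varepsilon\ne0$. There all the $q^{[j]}$ and $r^{[j]}$ are constant sequences of size $O(\varepsilon)$. Put
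\[
\sigma_j=\frac{\alpha_j}{(1-q^{[j-1]}r^{[j]})^2},\qquad A_j=\sigma_j(r^{[j]})^2,\qquad C_j=\sigma_j(q^{[j-1]})^2 .
\]
Take the variation $\delta q_n=0$, $\delta p_n=\zeta^n$ with $|\zeta|=1$. The solution of the chain commutes with $E$, so $\delta q_n^{[j]}=Q_j\zeta^n$ and $\delta r_n^{[j]}=R_j\zeta^n$, where $Q_0=0$ and $R_m=1$. Differentiating (\ref{bt}) gives
\[
Q_j=(\zeta-\sigma_j)Q_{j-1}-C_jR_j,\qquad R_{j-1}=(\zeta^{-1}-\sigma_j)R_j-A_jQ_{j-1}.
\]
With $s=\zeta+\zeta^{-1}$, it follows that
\[
(\zeta^{-1}-\sigma_j)\begin{pmatrix}Q_j\\R_j\end{pmatrix}=\Pi_j\begin{pmatrix}Q_{j-1}\\R_{j-1}\end{pmatrix},\qquad
\Pi_j=\begin{pmatrix}1+\sigma_j^2-\sigma_js-A_jC_j&-C_j\\A_j&1\end{pmatrix}.
\]
Let $\pi_\varepsilon(s)$ be the $(2,2)$ entry of $\Pi_m\cdots\Pi_1$. Then
\begin{equation}\label{pole}
\pi_\varepsilon(\zeta+\zeta^{-1})\,R_0(\zeta)=\prod_{j=1}^m(\zeta^{-1}-\sigma_j).
\end{equation}

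Only the $(1,1)$ entries of the $\Pi_j$ contain $s$. Hence $\pi_\varepsilon$ has degree $m-2\ge1$, with leading coefficient
\[
-A_mC_1\prod_{j=2}^{m-1}(-\sigma_j)=(-1)^{m-1}\varepsilon^4\sigma_1\cdots\sigma_m\ne0 .
\]
So $\pi_\varepsilon$ has a root $s_\varepsilon$. As $\varepsilon\to0$, the $A_j$ and $C_j$ tend to zero, so $\pi_\varepsilon\to1$ coefficientwise. Therefore $|s_\varepsilon|\to\infty$.

Suppose that $F_0^g$ has finite range. Then $R_0(\zeta)=\sum_l(\partial F^g_0/\partial p_l)\zeta^l$ is a Laurent polynomial, and (\ref{pole}) holds for all $\zeta\ne0$. Choosing $\zeta$ with $\zeta+\zeta^{-1}=s_\varepsilon$ gives $s_\varepsilon=\sigma_j+\sigma_j^{-1}$ for some $j$. These numbers stay bounded, since $\sigma_j\to\alpha_j\ne0$. This is a contradiction. \hfill$\square$

\medskip
Substituting (\ref{fam}) into $\ii\dot q_n=K_n(q,r)$ gives a three-parameter family of discrete NLS equations for one complex field. For $a=b=0$ they are the equations of \cite{LLC}. For $b=0$ the reductions are rational, and after a change of $k$ they are (\ref{first}).

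\medskip\noindent\textbf{Remark 1.} Fix $g$ and sample a smooth profile, $u_n=u(nh)$. Then $F^g$ gives $w(x)=g(1)u^*(-x)+O(h)$. So the formal continuum limit of each reduced equation is the nonlocal NLS equation $\ii u_t=u_{xx}+2g(1)u^2u^*(-x)$ of \cite{AM}. We make no claim about the convergence of solutions.

\medskip\noindent\textbf{Case 3. The periodic lattice.}

\medskip
Call a reduction on the lattice of period $N$ \emph{nondegenerate} if the matrix $\partial F/\partial q^*$ is invertible at $q=0$. This means that the constraint can be solved for $u^*$, as in the linear reductions of \cite{LLC}. For ${\bf a}\in\mathbb C^N$ put
\[
g_{\bf a}(\lambda)=\lambda^N+a_{N-1}\lambda^{N-1}+\dots+a_0 .
\]

\noindent\textbf{Theorem 4.} \emph{Let $N\ge2$. The nondegenerate analytic reductions of (\ref{sys}) are in one-to-one correspondence with the germs at $0$ of real-analytic maps ${\bf a}:\mathbb R^N\to\mathbb R^N$ such that $g_{{\bf a}(0)}$ has no zero among the $N$th roots of unity. The reduction attached to ${\bf a}$ is the small solution $r$ of
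\begin{equation}\label{per}
r=F^{g}(q,p),\qquad g=g_{{\bf a}({\bf H}(q,r))},\qquad p_n=q^*_{-n}.
\end{equation}
Near $q=0$, each reduced equation is a real Hamiltonian system with $N$ degrees of freedom, and $H_0,\dots,H_{N-1}$ are independent real first integrals in involution.}

\medskip\noindent\textbf{Proof.} \emph{Step 1: reductions as maps.} Let $F$ be a nondegenerate reduction. Its constant term is periodic and has zero second differences, so it equals some $b$ at every site. Evaluate the terms of degree one in (\ref{adm}) at $q_n=1$, $p_n=0$ and sum over $n$. This gives $2Nb^2=0$, so $F(0)=0$.

The matrices $\partial F/\partial p$ and $\partial G/\partial q$ are invertible at zero. Hence
\[
\Phi:(q,F(q,p))\mapsto(G(q,p),p)
\]
is a germ of biholomorphism of $(\mathbb C^{2N},0)$, and it determines $(F,G)$. The pair is admissible exactly when $\Phi$ commutes with the flow. The operation $\dagger$ replaces $\Phi$ by $\Phi^\dagger=\iota\Phi^{-1}\iota$.

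\emph{Step 2: a family of symmetries.} If $g_{\bf a}(z_k)\ne0$ for all $k$, the pair $(F^{g_{\bf a}},G^{g_{\bf a}})$ defines such a map $\Phi_{\bf a}$. It is holomorphic and symmetric in the roots of $g_{\bf a}$, and so it is holomorphic in ${\bf a}$. By Proposition 3 it preserves ${\bf H}$, commutes with all the flows, and satisfies $\Phi_{\bf a}^\dagger=\Phi_{{\bf a}^*}$. Let $\kappa_k(J;{\bf a})$ be its multipliers in Proposition 4. By (\ref{linpart}), $\kappa_k(0;{\bf a})=g_{\bf a}(z_k)$.

For a holomorphic germ ${\bf a}(\cdot)$ with $g_{{\bf a}(0)}(z_k)\ne0$ for all $k$, define
\[
\Phi_{[{\bf a}]}(v)=\Phi_{{\bf a}({\bf H}(v))}(v),\qquad v\in\mathbb C^{2N}.
\]
This map preserves ${\bf H}$ and commutes with all the flows. It has the same linear part as $\Phi_{{\bf a}(0)}$, so it comes from an admissible pair with $\partial F/\partial p$ invertible at zero. Its inverse is $v\mapsto\Phi^{-1}_{{\bf a}({\bf H}(v))}(v)$. Since ${\bf H}\circ\iota={\bf H}^*$, we obtain
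\begin{equation}\label{dag}
\Phi_{[{\bf a}]}^\dagger=\Phi_{[\bar{\bf a}]},\qquad \bar{\bf a}(\eta)={\bf a}(\eta^*)^* .
\end{equation}

\emph{Step 3: completeness.} Let $\Phi$ be as in Step 1, with multipliers $\kappa_k(J)$ from Proposition 4. The map ${\bf a}\mapsto(g_{\bf a}(z_k))_k$ is an affine bijection of $\mathbb C^N$. By the implicit function theorem, the equations
\[
\kappa_k(J;{\bf a})=\kappa_k(J),\qquad k=0,\dots,N-1,
\]
determine a unique holomorphic germ ${\bf a}$ as a function of $J$, or equivalently of ${\bf H}$. Thus $\Phi=\Phi_{[{\bf a}]}$ for exactly one germ ${\bf a}$. By (\ref{dag}), $\Phi_{[{\bf a}]}$ is fixed by $\dagger$ exactly when ${\bf a}$ is real on $\mathbb R^N$. Its graph is given by the first two equations of (\ref{per}). This proves the correspondence.

\emph{Step 4: integrability.} The phase space of the reduced equation is $\Sigma=\{v:\Phi(v)=\iota(v)\}$, with coordinates $q$. On $\Sigma$ we have $H_j=H_j\circ\Phi=H_j\circ\iota=H_j^*$, so the $H_j$ are real. The flows commute with $\Phi$ and $\iota$, so they preserve $\Sigma$.

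Consider the closed real form ${\rm Re}(\ii\varpi)$ on $\Sigma$. With $g=g_{{\bf a}(0)}$, at the origin it equals
\[
\ii\sum_{n,j}g_j\,dq_n\wedge dq^*_{j-n}.
\]
The matrix of this expression is real, symmetric and invertible, so the form is symplectic near zero. The contraction of $\ii\varpi$ with the vector field of the $j$th flow is $dH_j$. Taking real parts shows that this flow on $\Sigma$ is Hamiltonian, with Hamiltonian $H_j$. Every flow preserves every $H_j$, so these functions are in involution.

On $\Sigma$ the quadratic part of $H_j$ is $N\sum_kz_k^jg(z_k)\hat q_k\hat q_{-k}^*$. For $0\le j\le N-1$ these forms are functionally independent, and hence so are the $H_j$. \hfill$\square$

\medskip\noindent\textbf{Remark 2.} If $g$ is real and has no zero among the $N$th roots of unity, then $F^g$ restricts to a nondegenerate reduction of period $N$. In particular, when $c\ne0$ and $|a|+|b|<1$, the equation obtained from (\ref{fam}) is Liouville integrable near zero for every $N\ge2$.

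\section{Conclusions and discussions}

We have classified the reductions of the discrete GNLS equation (\ref{dgnls}) well beyond the linear case. The results are the following.

(i) For every period, the linear reductions are the reflections (\ref{lin}) with a real constant. This completes the proof of Theorem 2 of \cite{LLC}.

(ii) On the infinite lattice, the power series reductions correspond bijectively to the real Laurent polynomials. Compatibility with the single flow (\ref{dgnls}) already forces convergence and compatibility with the whole hierarchy.

(iii) The reductions of finite range form the explicit family (\ref{fam}). Apart from $w=0$, all of them involve a reflection of the lattice.

(iv) For every period $N\ge2$, the nondegenerate analytic reductions are given by (\ref{per}), and the reduced equations are Liouville integrable near zero.

Two classes lie outside these theorems: reductions that are singular at $u=0$, and nonlinear periodic reductions with a degenerate linear part. It would be interesting to classify them, to study the solitons and singularities of the equations given by (\ref{fam}), and to extend the classification to matrix versions of (\ref{dgnls}).

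\end{document}
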